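# Lipschitz Extension from Subspaces of Homogeneous Type by Averaging over the Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of A. and Yu. Brudnyi on linear extension of Banach-valued Lipschitz functions from a metric subspace with a doubling measure. The extension is the average over a ball, averaged once more over the radius. The logarithm of the doubling constant comes from a telescoping integral. A variant of the argument gives the Lee–Naor bound for $n$-point subspaces in the form $8\ln n/\ln\ln n$.

## 1. Statement of the Main Result

Throughout, $X$ is a Banach space, $(M,d)$ is a metric space, and $M^o$ is a nonempty subset of $M$ with the induced metric. We write $Lip(M,X)$ for the space of Lipschitz maps $f:M\to X$ and $L(f)$ for the least Lipschitz constant of $f$. A *simultaneous extension* is a linear map $E:Lip(M^o,X)\to Lip(M,X)$ such that
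$$
Ef|_{M^o}=f\qquad\text{and}\qquad L(Ef)\le C\,L(f)
$$
for some constant $C$ and all $f$. The least such $C$ is denoted by $\|E\|$.

For $m\in M$ and $t>0$ put
$$
B^o_t(m):=\{y\in M^o:\ d(m,y)<t\}.
$$
The center $m$ need not belong to $M^o$.

**Definition 1.1.** A Borel measure $\mu$ on $M^o$ is *doubling* if, for some constant $D$,
$$
0<\mu(B^o_{2t}(y))\le D\,\mu(B^o_t(y))<\infty\qquad(y\in M^o,\ t>0).
$$
The least such $D$ is denoted by $D(\mu)$, and $M^o$ equipped with $\mu$ is a space of *homogeneous type*.

We prove the main result of [BB] in the following explicit form.

**Theorem 1.2.** *Let $M$ be any metric space and let $\mu$ be a doubling measure on $M^o\subset M$. For every Banach space $X$ there is a simultaneous extension $E:Lip(M^o,X)\to Lip(M,X)$ with*
$$
\|E\|\le 67\,(\log_2D(\mu)+1).\tag{1.1}
$$

We now compare the proof with earlier ones. As explained in [BB], the theorem is equivalent, up to the numerical constant, to that of Lee and Naor [LN, Theorem 1.6], which was proved by means of random partitions. The proof in [BB] uses averages over balls whose radius is proportional to the distance from the subspace. To control thin spherical layers, it passes to $M\times\ell_1^N$ with $N$ of order $\log D(\mu)$.

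The shortest earlier proof known to us is the direct proof of Bruè, Di Marino and Stra [BDS, Theorem 4.1]. They embed $M$ in a Banach space and integrate against a normalized $p$-th power of a smooth cutoff. They then estimate the slope of this kernel under the integral sign, apply Hölder's inequality, choose $p$ of order $\log D(\mu)$, and pass from slopes to a global bound. The use of a high power goes back to [JLS]. It is combined with Whitney coverings in the other proof of [BDS] and in [Ba].

The proof below keeps the plain ball averages of [BB] but lets the radius vary. The layers then need to be small only on average, and this holds because their logarithmic sizes telescope. No larger space, covering, cutoff, differentiation or choice of exponent is required. A single estimate treats all pairs of points at positive distance from $M^o$, whether they are close to each other or not.

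The idea that a random radius produces the logarithm of a volume ratio is borrowed from the analysis of the random partitions of [CKR]; see [FRT] and especially [MN, Lemma 3.1]. It also underlies [LN]. Here it is applied directly to averages, so that partitions are not needed. For the general scheme of extending by integration against probability measures, see [O] and [AP].

A different weight on the radii improves the constant and also gives a second theorem of Lee and Naor.

**Theorem 1.3.** (i) *In the setting of Theorem 1.2 there is a simultaneous extension of norm at most $8\log_2D(\mu)+10$.*

(ii) *If $M^o$ consists of $n\ge3$ points, there is a simultaneous extension of norm at most $8\ln n/\ln\ln n$.*

The order of growth in (ii), and the idea of obtaining it by averaging over many scales, come from [LN, Theorem 1.10]. The explicit version in [Ba, Theorem 1.5] has the constant $600$. Theorem 1.3 is proved in Section 3 and is not used for Theorem 1.2. Neither proof relies on any of the cited results.

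## 2. Proof of Theorem 1.2

We start with two reductions. Since $X$ is complete, every $f\in Lip(M^o,X)$ extends by continuity to the closure of $M^o$. This operation is linear and preserves $L(f)$, and we keep the letter $f$ for the result. Also, since our operators are linear, we may assume in all estimates that
$$
L(f)\le1.
$$

Put $D:=D(\mu)$ and $r(m):=d(m,M^o)$. The function $r$ is $1$-Lipschitz. If $t>r(m)$, then $B^o_t(m)$ is a nonempty bounded open subset of $M^o$, so its measure is positive and finite. Hence
$$
v_m(t):=\ln\mu(B^o_t(m)),\qquad t>r(m),
$$
is a finite nondecreasing function. For a bounded Borel set $S\subset M^o$ of positive measure write
$$
f_S:=\frac1{\mu(S)}\int_Sf\,d\mu .
$$

This Bochner integral exists because $M^o$ is separable: a ball, having finite measure, contains at most countably many disjoint balls. The map $t\mapsto f_{B^o_t(m)}$ is locally bounded and, by dominated convergence, left continuous. It is therefore locally Bochner integrable on $(r(m),\infty)$.

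### Auxiliary results

The first lemma measures the change in an average when a ball is enlarged.

**Lemma 2.1.** *Let $t>r(m)$, $h>0$ and $S:=B^o_t(m)$. If $U$ is a Borel set with $S\subset U\subset B^o_{t+h}(m)$, then*
$$
\|f_U-f_S\|\le h+2t\,\bigl(v_m(t+h)-v_m(t)\bigr).
$$

**Proof.** Every point of $U$ is within $2t+h$ of every point of $S$, so $\|f-f_S\|\le2t+h$ on $U$. Since $f-f_S$ has integral zero over $S$,
$$
\|f_U-f_S\|=\frac1{\mu(U)}\Bigl\|\int_{U\setminus S}(f-f_S)\,d\mu\Bigr\|\le(2t+h)(1-q),\qquad q:=\frac{\mu(S)}{\mu(U)}.
$$
It remains to use $1-q\le1$ and $1-q\le\ln(1/q)\le v_m(t+h)-v_m(t)$. $\square$

The increment of $v_m$ may be large for a particular radius, but its integral is of order $h$.

**Lemma 2.2.** *If $r:=r(m)>0$, then for every $h>0$*
$$
\int_{2r}^{3r}\bigl(v_m(t+h)-v_m(t)\bigr)\,dt\le2h\ln D.
$$

**Proof.** For $r<a<b$, additivity of the integral gives
$$
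\int_a^b\bigl(v_m(t+h)-v_m(t)\bigr)\,dt=\int_0^h\bigl(v_m(b+u)-v_m(a+u)\bigr)\,du.\tag{2.1}
$$
Take $a=2r$ and $b=3r$. Given $u>0$, put $\rho:=r+u/2$ and choose $y\in M^o$ with $d(m,y)<\rho$. Then
$$
B^o_\rho(y)\subset B^o_{2r+u}(m)\subset B^o_{3r+u}(m)\subset B^o_{4\rho}(y).
$$
Hence the integrand on the right of (2.1) is at most $\ln (D^2)$. $\square$

### Extension operator

Set $(Ef)(m):=f(m)$ if $r(m)=0$, and
$$
(Ef)(m):=\int_2^3f_{B^o_{s\,r(m)}(m)}\,ds\qquad\text{if }r(m)>0.\tag{2.2}
$$
The operator $E$ is linear and $Ef|_{M^o}=f$. Since $96\ln2<67$, Theorem 1.2 follows from the next estimate.

**Proposition 2.3.** $\ \|E\|\le8+96\ln D$.

**Proof.** Fix distinct $m_1,m_2\in M$ and put $\delta:=d(m_1,m_2)$, $r_i:=r(m_i)$, $v_i:=v_{m_i}$. Then $|r_1-r_2|\le\delta$. If $r_1=r_2=0$, there is nothing to prove. Up to symmetry, two cases remain.

(a) *Let $r_2=0<r_1$.* Every point of $B^o_{3r_1}(m_1)$ is within $3r_1+\delta\le4\delta$ of $m_2$. Therefore $\|(Ef)(m_1)-f(m_2)\|\le4\delta$.

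(b) *Let $r_1,r_2>0$.* Put $h:=4\delta$. For $s\in[2,3]$ let $S_i:=B^o_{sr_i}(m_i)$ and $U:=S_1\cup S_2$. Since $\delta+s|r_1-r_2|\le h$, we have
$$
S_i\subset U\subset B^o_{sr_i+h}(m_i),\qquad i=1,2.
$$
Comparing each $f_{S_i}$ with $f_U$ by Lemma 2.1, we get
$$
\|f_{S_1}-f_{S_2}\|\le2h+6\sum_{i=1}^2r_i\bigl(v_i(sr_i+h)-v_i(sr_i)\bigr).
$$
Integrate over $s\in[2,3]$, substitute $t=sr_i$ in the $i$-th term, and apply Lemma 2.2:
$$
\begin{aligned}
\|(Ef)(m_1)-(Ef)(m_2)\|&\le2h+6\sum_{i=1}^2\int_{2r_i}^{3r_i}\bigl(v_i(t+h)-v_i(t)\bigr)\,dt\\
&\le2h+24h\ln D=(8+96\ln D)\,\delta .
\end{aligned}
$$
This proves the proposition and Theorem 1.2. $\square$

## 3. Proof of Theorem 1.3

We keep the notation of Section 2. For $l>1$ set $(E_lf)(m):=f(m)$ if $r(m)=0$, and otherwise
$$
(E_lf)(m):=\frac1{\ln l}\int_{2r(m)}^{2l\,r(m)}f_{B^o_t(m)}\,\frac{dt}t .
$$
Again $E_l$ is linear and $E_lf|_{M^o}=f$. Put
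$$
G(l):=\sup\{v_m(lt)-v_m(t):\ m\in M,\ t>2r(m)\}.
$$

**Proposition 3.1.** $\ \displaystyle\|E_l\|\le2+\frac{2l+2+4G(l)}{\ln l}$.

We first deduce the theorem. If $t>2r(m)$, choose $y\in M^o$ with $d(m,y)<t/2$. Then $B^o_{t/2}(y)\subset B^o_t(m)$ and $B^o_{3t}(m)\subset B^o_{4t}(y)$, so $G(3)\le3\ln D$. Thus
$$
\|E_3\|\le2+\frac{8+12\ln D}{\ln3}\le10+8\log_2D,
$$
which is (i). For (ii) let $\mu$ be the counting measure, so that $G(l)\le\ln n$, and take $l=\ln n$. Since $1+\ln l\le l$,
$$
\|E_l\|\le\frac{2(1+\ln l)+6l}{\ln l}\le\frac{8\ln n}{\ln\ln n}.
$$

**Proof of Proposition 3.1.** Let $m_i,\delta,r_i,v_i$ be as in the proof of Proposition 2.3. We may assume that $r_2\le r_1$ and $r_1>0$. Put $A_i(t):=f_{B^o_t(m_i)}$.

(a) *Let $r_2=0$.* Then $r_1\le\delta$ and $\|A_1(t)-f(m_2)\|\le\delta+t$. Integration gives
$$
\|(E_lf)(m_1)-f(m_2)\|\le\delta+\frac{2(l-1)}{\ln l}\,\delta .
$$

(b) *Let $r_2>0$.* We have
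$$
\ln l\cdot\bigl((E_lf)(m_1)-(E_lf)(m_2)\bigr)
=\int_{2r_1}^{2lr_1}\bigl(A_1(t)-A_2(t)\bigr)\frac{dt}t+\int_{2r_2}^{2r_1}\bigl(A_2(lt)-A_2(t)\bigr)\frac{dt}t .
$$
Since $\|A_2(lt)-A_2(t)\|\le(l+1)t$, the second integral has norm at most $2(l+1)\delta$.

For $t\ge2r_1$, apply Lemma 2.1 at both centers with $h=\delta$ and $U=B^o_t(m_1)\cup B^o_t(m_2)$. This gives
$$
\|A_1(t)-A_2(t)\|\le2\delta+2t\sum_{i=1}^2\bigl(v_i(t+\delta)-v_i(t)\bigr).
$$
By (2.1) and the inequality $2lr_1+u\le l(2r_1+u)$, the first integral therefore has norm at most
$$
2\delta\ln l+2\sum_{i=1}^2\int_0^\delta\bigl(v_i(2lr_1+u)-v_i(2r_1+u)\bigr)\,du\le2\delta\ln l+4\delta\,G(l).
$$
Adding the two bounds and dividing by $\ln l$ completes the proof. $\square$
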